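\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{pf}{\noindent{\bf Proof:}}{\hfill$\Box$\medskip}
\def\e{\varepsilon}

\title{Forcing Flip Sequences via Stretches and Cascades}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We show that untangling a red-blue matching of $n$ segments can
require $\Omega(n^2)$ flips, however the flips are chosen. The best previous
lower bound was linear. We also show that it can be necessary to flip the same
pair of segments $\Theta(n)$ times, and to use a single point in $\Theta(n^2)$
flips. These two bounds are tight, and they answer questions of da Fonseca et
al.\ and of Das et al. Our matchings have just one crossing at a time, which
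travels in a ``cascade'' that is restarted again and again by ``stretches''.
\end{abstract}

\section{Introduction}
This paper concerns the removal of crossings from a \emph{matching}: a set of
$n$ segments that pair $n$ red points with $n$ blue points in the plane, no
three points being collinear. If two segments $rb$ and $r'b'$ cross, with $r$
and $r'$ red, a \emph{flip} replaces them by $rb'$ and $r'b$. A flip shortens
the matching, but it may create new crossings. An \emph{untangle sequence} is
a sequence of flips that ends with no crossings. Let $d(n)$ be the least
number such that every matching of $n$ segments has an untangle sequence of at
most $d(n)$ flips.

Our goal is to understand how much can be gained by choosing the flips well.
In 1981 van Leeuwen and Schoone~\cite{ls} proved that a tour is untangled
after $O(n^3)$ flips in any order, and their proof applies to
matchings~\cite{bm}. No better bound on $d(n)$ is known. From below, the best
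bound was $\frac32n-2$, for even $n$~\cite{ddfgr}, and the experiments
reported there suggested that linear growth is the truth.

Three approaches to a subcubic upper bound have been raised. Das et
al.~\cite{ddfgr} ask how many flips can follow the addition of one segment to
a crossing-free matching, and observe that an $o(n^2)$ bound would give
$d(n)=o(n^3)$. They also ask how many flips can involve a given point, for
which the known upper bound is quadratic. Finally, da Fonseca, Gerard and
Rivier~\cite{fgr} prove that any sequence contains only $O(n^{8/3})$
\emph{distinct} flips, so that it would suffice to avoid repetitions. They
remark:
\begin{quotation}
\noindent ``We were not able to find a set of line segments that requires the
same pair of segments to be flipped twice in order to be untangled.''
\end{quotation}
We address all three with matchings that leave no choice at all.

\begin{definition}
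A matching is \emph{forced} if it, and every matching obtained from it by
flips, has at most one pair of crossing segments.
\end{definition}

\noindent A forced matching has exactly one untangle sequence, and it is a
crossing-free matching plus one segment.

Our main results are as follows. There are forced matchings that take $n^2/16$
flips to untangle (Theorem~\ref{thm:length}). There are also forced matchings
in which the same pair is flipped $\Omega(n)$ times and one point takes part
in $\Omega(n^2)$ flips, and neither quantity can be of larger order in any
flip sequence (Theorem~\ref{thm:repeat}). So none of the three approaches
works as proposed. We do not determine $d(n)$ itself, which now lies between
$\Omega(n^2)$ and $O(n^3)$, and we prove no new bound for tours.

The method comes from the work of Damian, Flatland, O'Rourke and
Ramaswami~\cite{dfor} on polygonizations. They create a defect by a
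\emph{stretch}, and let a \emph{cascade} of shortening steps pass it along.
They show that a cascade can run many times around the same points, and that
its effect can be undone by further stretches and shortening steps. We carry
these ideas over to flips. The obstacle is that no stretch is available: each
one must be produced by a flip, from segments that were present at the start
and that nothing has crossed too early. For this we use a chain of segments
that trigger one another, as in the padding gadget of Das et
al.~\cite{ddfgr}, and wind it into a spiral. Other related work gives upper
bounds in special cases: $O(n)$ flips for points in convex position and
$O(n^2)$ for collinear red points~\cite{bms,ddfgr}, with extensions to nearly
convex position in~\cite{fgr2}.

We first recall the upper bounds that our constructions will match.
Section~\ref{sec:core} defines stretches and cascades for small systems that
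we call cores, and Section~\ref{sec:spiral} turns a core into a forced
matching. Sections~\ref{sec:slide} and~\ref{sec:reverse} present two cores,
one for each theorem. Section~\ref{sec:open} lists what remains open.

\subsection{Lines and Upper Bounds}

\begin{lemma}[\cite{ls,bm}]\label{lem:line}
Let $\ell$ be a line through none of the points. A flip does not increase the
number of segments crossing $\ell$, and it decreases this number by two if
$\ell$ separates the two new segments.
\end{lemma}
\begin{pf}
The old segments are the diagonals of a convex quadrilateral, and the new ones
are two opposite sides. If $\ell$ cuts off no corner or one corner, the number
does not change. Otherwise $\ell$ crosses both diagonals, and it crosses both
new segments or neither.
\end{pf}

\begin{corollary}\label{cor:upper}
In any flip sequence on $n$ segments, a given pair of segments is flipped at
most $n/2$ times, and a given point takes part in at most $n^2$ flips.
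\end{corollary}
\begin{pf}
For a given pair, apply Lemma~\ref{lem:line} to a line separating the two
segments that replace it. For a given point $h$ and each point $b$ of the
other color, take two lines parallel to $hb$ and very close to it, one on each
side. These $2n$ lines have at most $2n^2$ crossings with the matching. A flip
involving $h$ creates some segment $hb$, and one of the two lines for $b$
separates $hb$ from the other new segment. So that flip removes at least two
of these crossings.
\end{pf}

\section{Core Transformations}\label{sec:core}

\subsection{Flips and Twangs}
A \emph{twang}~\cite{dfor} releases a corner $abc$ of a polygonal curve and
pulls the curve taut within the triangle $abc$. A flip resembles two twangs:
if $rb$ and $r'b'$ cross at $x$, reconnect them as $rxb'$ and $r'xb$, and
release both corners at $x$. A twang catches on the points in its triangle,
and these contacts feed the cascade. A flip instead passes over such points,
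and crosses the segments attached to them. So crossings will play the part of
contacts.

Two segments \emph{cross properly} if they meet transversally at a point
interior to both. We allow rays and lines as well, and make frequent use of
one elementary fact.

\paragraph{Stability.}
Let $A$ and $B$ be segments, rays or lines that are disjoint or cross
properly, and that do not go to infinity in a common direction. Then the same
relation holds after any small enough change of their endpoints and
directions. It also holds if an infinite end is replaced by a distant enough
point in that direction. Indeed, any common point of the changed objects lies
in a fixed disk, and within that disk they converge to $A$ and $B$.

\subsection{Stretches and Cascades}
A \emph{core} consists of $s$ red points and $s-1$ blue points. Collinear
points are allowed. Some blue points may be \emph{anchors}, which lie at
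infinity in distinct directions; a segment to an anchor is a ray. A
\emph{state} matches the blue points to distinct red points by segments called
\emph{spokes}. The remaining red point is \emph{free}.

Given a direction $\theta$, the \emph{needle} is the ray from the free point
in direction $\theta$. We regard it as a segment to one more blue point at
infinity, so that flipping it with a spoke changes the free point. The spokes
and the needle form a \emph{configuration}. It is \emph{slack} if no two of
its segments meet. It is \emph{tense} if exactly one pair meets, and that pair
crosses properly.

\begin{center}
\fbox{\begin{minipage}{0.9\linewidth}
\centerline{{\sc Move}$(\theta)$}
\smallskip\hrule\smallskip
1. (Stretch) Keep the state, and point the needle in direction $\theta$.\\
2. (Cascade) While the configuration is tense, flip its crossing pair.
\end{minipage}}
\end{center}

\begin{definition}\label{def:run}
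A move is \emph{valid} if it ends in a slack configuration, and its last free
point lies strictly to the left of the directed line of the needle in each
earlier configuration of the move. A \emph{run} is a sequence of valid moves,
each starting from the state in which the previous one ended, such that
\begin{enumerate}
\item each direction arises from the previous one by a counterclockwise turn
through an angle in $(0,\pi)$, and
\item no move uses the direction of an anchor.
\end{enumerate}
\end{definition}

\noindent A move whose first configuration is already slack is valid. Such
moves serve to turn the needle.

\section{Spiral Construction}\label{sec:spiral}
We now show that each stretch of a run can be performed by one flip, at the
price of one extra segment. The extra segment crosses the needle only when the
preceding cascade is complete, so no part of a run can be skipped.

\begin{lemma}[Spiral]\label{lem:spiral}
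Suppose that a core with $s$ red points has a run of $T$ moves with $F$ flips
in all. Then there is a forced matching of $s+T-1$ segments whose untangle
sequence has length $F+T-1$. Its points include a copy of the core, and its
untangle sequence includes all the flips of the run, with the blue end of the
needle replaced by a point that depends on the move.
\end{lemma}
\begin{pf}
By stability we may replace the anchors by finite points, and then perturb the
directions $\theta_1,\dots,\theta_T$ of the moves so that they are distinct.
The conditions of Definition~\ref{def:run} remain true. Let
$\alpha_t\in(0,\pi)$ be the turn from $\theta_t$ to $\theta_{t+1}$, and put
$\alpha_T=\pi/2$.

\emph{The skeleton.} Let $O$ be the origin. Put $R_0=1$ and choose
$R_t>4R_{t-1}/\sin\alpha_t$ for $t=1,\dots,T$. Let $q_t$ be the point at
distance $R_t$ from $O$ in direction $\theta_t$, and let $\mu_t$ be the
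midpoint of $Oq_t$. Define the segments
\[
N_t=Oq_t,\qquad D_t=\mu_tq_t,\qquad L_t=\mu_tq_{t+1}\quad(t<T\text{ for }L_t).
\]
The altitude from $O$ in the triangle $O\mu_tq_{t+1}$ is at least
\[
\frac{(R_t/2)\,R_{t+1}\sin\alpha_t}{R_t/2+R_{t+1}}
\;\ge\;\frac{R_t\sin\alpha_t}{4}\;>\;R_{t-1}.
\]
So $L_t$ lies outside the closed disk of radius $R_{t-1}$ about $O$, and
within the disk of radius $R_{t+1}$. Hence it misses $N_i$ and $D_i$ for
$i\le t-1$, and $L_i$ for $i\le t-2$. It also misses $L_{t-1}$. This is
because the two lie on opposite sides of the line $Oq_t$, which they touch
only at $\mu_t$ and $q_t$ respectively. Finally, the $D_i$ miss $O$ and lie on
distinct rays from $O$. We conclude that for each $t$,
\begin{quote}
$(*)$\quad the segments $D_1,\dots,D_{t-1},N_t,L_t,\dots,L_{T-1}$ are pairwise
disjoint, except that $N_t$ meets $L_t$, and only $N_t$ contains $O$.
\end{quote}

\emph{The core.} Shrink the core toward $O$ by a small factor $\e$. Color the
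points $q_t$ blue, and during move $t$ replace the needle by the segment from
the free point to $q_t$. On the scale of the core, $q_t$ is a distant point in
direction $\theta_t$. So for small $\e$ the new needle has the same crossings
with the spokes as the old one, and the last free point is still strictly to
the left of each earlier needle.

\emph{The links.} Fix $t<T$. Let $A$ be the last needle of move $t$, directed
toward $q_t$, and let $\mu$ be its midpoint. Each earlier needle of this move
lies strictly to the right of the line of $A$, apart from its endpoint $q_t$.
For small $\e$ the point $q_{t+1}$ lies strictly to the left of that line.
Thus the segment $\mu q_{t+1}$ misses all the earlier needles of move $t$.
Place a red point $\rho_t$ strictly to the right of $A$ and within distance
$\e$ of $\mu$. If it is close enough to $\mu$, the \emph{link}
$\rho_tq_{t+1}$ crosses $A$ properly and still misses all the earlier needles
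of move $t$.

\emph{The sequence.} To each configuration of move $t$ we associate the
matching that consists of its spokes, its needle, the segments $\rho_iq_i$ for
$i<t$, and the links $\rho_iq_{i+1}$ for $t\le i<T$. It has $s+T-1$ segments.
As $\e\to0$, the spokes tend to $O$, and the other segments tend to those
listed in $(*)$. So for small $\e$ the only pairs that can meet are the pairs
within the configuration, and the needle with the link $\rho_tq_{t+1}$.

It follows that in each configuration of move $t$ but the last, the matching
has exactly one crossing, namely the one that the cascade flips. In the last
configuration, if $t<T$, the only crossing is between the needle $aq_t$ and
the link $\rho_tq_{t+1}$, where $a$ is the free point. Flipping it gives
$aq_{t+1}$ and $\rho_tq_t$, and so produces the first matching of move $t+1$.
The last matching of move $T$ has no crossings.

In all these matchings, any two segments are disjoint or cross properly. A
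final small perturbation therefore removes collinear triples and changes
nothing else.
\end{pf}

\section{Sliding Core}\label{sec:slide}
It remains to find a core of linear size in which linearly many moves have
cascades of linear length. In our first core the needle climbs through $m$
parallel spokes, and slides the red end of each down by one step. It then
swings around and is carried back to the bottom by a single flip.

Given $m,k\ge1$, take red points $a_i=(0,i)$ for $-k\le i\le m$, and blue
points
\[
b_i=(1,i)\quad(1\le i\le m),\qquad c_l=(-1,-(m+2)l)\quad(1\le l\le k).
\]
For $0\le j\le k$, let $\sigma_j$ be the state with free point $a_{-j}$ and
spokes
\[
a_{i-j}b_i\ \ (1\le i\le m),\qquad a_{m+1-l}c_l\ \ (l\le j),\qquad
a_{-l}c_l\ \ (l>j).
\]
Put $\tau_j=(m+1)j+2m+\frac52$.

\begin{center}
\fbox{\begin{minipage}{0.9\linewidth}
\centerline{{\sc Slide}$(m,k)$}
\smallskip\hrule\smallskip
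Start in state $\sigma_0$. For $j=0,1,\dots,k-1$:\\
\hspace*{1em}1. {\sc Move} in direction $(1,\,j+\frac32)$.\\
\hspace*{1em}2. {\sc Move} in direction $(1,\,\tau_j+1)$.\\
\hspace*{1em}3. {\sc Move} in direction $(-1,\,-\tau_j)$.
\end{minipage}}
\end{center}

\begin{lemma}\label{lem:slide}
{\sc Slide}$(m,k)$ is a run of $3k$ moves with $k(m+1)$ flips.
\end{lemma}
\begin{pf}
We show that iteration $j$ takes $\sigma_j$ to $\sigma_{j+1}$. In every state
below, the spokes on each side of the $y$-axis join two vertical lines in an
order-preserving way, so no two spokes meet. The needle meets a spoke on its
own side exactly when it passes above one end of the spoke and below the
other.

In Step~1, suppose that the free point is $a_{i-1-j}$ with $1\le i\le m$, as
it is at first with $i=1$. The spokes to $b_1,\dots,b_{i-1}$ then have their
red ends below it, and those to $b_i,\dots,b_m$ have their red ends above it.
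The needle reaches $x=1$ at height $i+\frac12$, so it crosses only
$a_{i-j}b_i$. The flip creates $a_{i-1-j}b_i$ and frees $a_{i-j}$. After $m$
flips the free point is $a_{m-j}$, and the needle passes above all the spokes
on the right. The free point has moved only upward, which is to the left of
the needle, so the move is valid.

In Step~2 the needle is steeper still, and there is no flip.

In Step~3 the needle from $a_{m-j}$ reaches $x=-1$ half a unit below
$c_{j+1}$. So it crosses only $a_{-j-1}c_{j+1}$. The flip creates
$a_{m-j}c_{j+1}$ and frees $a_{-j-1}$, giving $\sigma_{j+1}$. The new needle
is $m+1$ units lower. It passes above $c_{j+2}$, if that point exists, because
the $c_l$ are $m+2$ units apart. Hence it crosses nothing. The free point has
moved downward, which is now to the left of the needle.

Since $\tau_j>j+\frac52$, each two consecutive directions have positive
determinant. So every turn lies in $(0,\pi)$.
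\end{pf}

The core has $m+k+1$ red points. Lemma~\ref{lem:spiral} therefore gives a
forced matching with $n=m+4k$ segments that takes $k(m+4)-1$ flips. Given
$n\ge16$, write $n=8k+z$ with $0\le z\le7$, and put $m=n-4k$. The number of
flips is $n^2/16+4k-1-z^2/16$. As $k\ge2$, we have our first main result.

\begin{theorem}\label{thm:length}
For every $n\ge16$ there is a forced matching of $n$ segments whose untangle
sequence has at least $n^2/16$ flips. In particular $d(n)\ge n^2/16$, and this
many flips can be necessary after adding one segment to a crossing-free
matching.
\end{theorem}

\paragraph{Uncolored Matchings.}
Without colors, a crossing pair can be replaced in two ways. The bound of
Theorem~\ref{thm:length} still holds if the algorithm chooses the pair and an
adversary chooses the replacement, the setting called \emph{removal choice}
in~\cite{fgr2}. The adversary simply respects our colors.

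\section{Reverse Cascades}\label{sec:reverse}
The spokes of the sliding core never return to an earlier position. To repeat
a flip we must undo the effect of a cascade, and we do so with a second
cascade. The needle shifts a row of spokes one way. Then, while the needle
rests, the crossing travels once around a red \emph{hub} $h$ and shifts the
row back.

Fix $m,k\ge1$ and a small $\delta>0$. The core has anchors $N,S,E$ in the
directions $(0,1)$, $(0,-1)$, $(1,0)$, and red points
\[
h=(0,0),\quad r_1=(8,-3),\quad r_2=(1,2),\quad r_3=(-1,-9),\quad r_4=(4,-2).
\]
It also has two small clusters, near $w=(-3,0)$ and $p=(2,-4)$:
\[
\begin{array}{lll}
\text{red} & u_i=w+\delta\,(0,\,-2i), & 1\le i\le m+1,\\
\text{blue}& v_i=w+\delta\,(-8,\,-2i-3), & 0\le i\le m,\\
\text{red} & f_i=p+\delta\,(4i-2,\,2i-5), & 0\le i\le k-1,\\
\text{blue}& g_i=p+\delta\,(4i,\,2i), & 0\le i\le k.
\end{array}
\]
The cluster at $w$ is the row that is shifted back and forth. The cluster at
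$p$ supplies a new partner for $h$ in each round. For $0\le j\le k$, let
$\pi_j$ be the state with free point $h$ and spokes
\[
r_1E,\ \ r_2N,\ \ r_3S,\ \ r_4g_j,\qquad u_{i+1}v_i\ \ (0\le i\le m),
\]
\[
f_ig_i\ \ (i<j),\qquad f_ig_{i+1}\ \ (i\ge j).
\]
Let $\theta^j$ be the direction from $r_4$ to the point
$p+\delta\,(0,-2j-\frac52)$. It tends to $(-1,-1)$ as $\delta\to0$.

Round $j$ consists of the ten moves below. We write $aQ$ for the needle with
free point $a$, and $A\times B\to C,D$ for a flip that replaces $A,B$ by
$C,D$.

\begin{center}
\begin{tabular}{|c|c|l|}
\hline
Move & Direction & Cascade\\
\hline
1 & $(-2,1)$ & none\\
2 & $(1,-1)$ & $hQ\times r_4g_j\to hg_j,\ r_4Q$\\
3 & $(1,2)$ & none\\
4 & $\theta^j$ & $r_4Q\times f_jg_{j+1}\to r_4g_{j+1},\ f_jQ$\\
5 & $(10,1)$ & $f_jQ\times r_1E\to f_jE,\ r_1Q$\\
6 & $(-1,1)$ & $r_1Q\times r_2N\to r_1N,\ r_2Q$\\
\hline
7 & $(-2,-1)$ & $r_2Q\times u_1v_0\to r_2v_0,\ u_1Q$\\
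  & & $u_iQ\times u_{i+1}v_i\to u_iv_i,\ u_{i+1}Q$\quad for $i=1,\dots,m$\\
\hline
8 & $(1,-5)$ & $u_{m+1}Q\times r_3S\to u_{m+1}S,\ r_3Q$\\
9 & $(10,1)$ & $r_3Q\times f_jE\to r_3E,\ f_jQ$\\
\hline
10 & $(3,1)$ & $f_jQ\times r_1N\to r_1Q,\ f_jN$\\
  & & $f_jN\times hg_j\to f_jg_j,\ hN$\\
  & & $hN\times r_2v_0\to r_2N,\ hv_0$\\
  & & $hv_{i-1}\times u_iv_i\to u_iv_{i-1},\ hv_i$\quad for $i=1,\dots,m$\\
  & & $hv_m\times u_{m+1}S\to u_{m+1}v_m,\ hS$\\
  & & $hS\times r_3E\to r_3S,\ hE$\\
  & & $hE\times r_1Q\to r_1E,\ hQ$\\
\hline
\end{tabular}
\end{center}

\noindent These replacements take $\pi_j$ to $\pi_{j+1}$. What needs proof is
that each listed pair crosses, and that nothing else does. That proof is in
the Appendix.

\begin{lemma}\label{lem:reverse}
For small enough $\delta$, rounds $0,\dots,k-1$, started in state $\pi_0$,
form a run whose cascades are exactly those in the table.
\end{lemma}

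\paragraph{Consequence.}
The core has $m+k+6$ red points and the run has $10k$ moves. So
Lemma~\ref{lem:spiral} gives a forced matching with $n=m+11k+5$ segments. Each
of the $m$ pairs $\{hv_{i-1},u_iv_i\}$ has all its endpoints in the core, and
is flipped once in each of the $k$ rounds. The hub takes part in $m+6$ flips
per round. Take $k=\lfloor n/22\rfloor$ and $m=n-11k-5\ge n/2-5$. Together
with Corollary~\ref{cor:upper}, this gives our second main result.

\begin{theorem}\label{thm:repeat}
For every $n\ge22$ there is a forced matching of $n$ segments in whose
untangle sequence at least $n/2-5$ different pairs of segments are each
flipped $\lfloor n/22\rfloor$ times, and one point takes part in at least
$(n/2)\lfloor n/22\rfloor$ flips.

Hence in the worst case a pair of segments is flipped $\Theta(n)$ times, and a
point takes part in $\Theta(n^2)$ flips. This holds whether the flips are
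chosen to minimize these numbers or to maximize them.
\end{theorem}

\section{Open Problems}\label{sec:open}
The exponent of $d(n)$ remains between $2$ and $3$. A first step would be to
decide whether a forced matching can take more than quadratically many flips.
Our method does not give more, since it spends a segment on each move and our
cascades have linear length.

Our cascades rely on points of degree one. In a tour, a segment that passes
over a vertex typically crosses both of its edges, which offers a choice of
flips. Can a tour require a superlinear number of flips? The same question is
open for uncolored matchings when the algorithm also chooses the replacement;
there $O(n^2)$ flips suffice~\cite{bm}.

Finally, the red points of the sliding core are collinear, but those of the
spiral are not. We do not know whether the quadratic upper bound for collinear
red points~\cite{bms,ddfgr} is tight.

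\section*{Appendix: Proof of Lemma~\ref{lem:reverse}}
We examine the configurations of round $j$ at two scales. As $\delta\to0$, the
clusters collapse to $p$ and $w$. Call a spoke \emph{short} if both its ends
lie in one cluster, and \emph{long} otherwise. By stability, the limit decides
whether two segments meet, unless their limits meet at $p$ or $w$. In that
case the limits will have no other common point, so any common point of the
two segments is within $O(\delta)$ of $p$ or $w$. We then magnify by
$1/\delta$ about that point, pass to the limit, and apply stability again.
There are finitely many pairs, so one $\delta$ serves for all.

\paragraph{Away from the Clusters.}
The table lists the limits of the long spokes in the order in which they
occur. Each row gives the origin of the needle and the moves in which the row
occurs. The last column gives every common point of two limit segments other
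than $p$ and $w$, as one reads off from the coordinates. Each is a proper
crossing.

\begin{center}\small
\begin{tabular}{|l|c|c|l|}
\hline
Long spokes & Origin & Moves & Crossing\\
\hline
$r_1E,r_2N,r_3S,r_4p$ & $h$ & 1, 2 & move 2: needle, $r_4p$ at $(3,-3)$\\
$r_1E,r_2N,r_3S,hp$ & $r_4$ & 2, 3, 4 & \\
$r_1E,r_2N,r_3S,hp,r_4p$ & $p$ & 4, 5 & move 5: needle, $r_1E$ at $(12,-3)$\\
$pE,r_2N,r_3S,hp,r_4p$ & $r_1$ & 5, 6 & move 6: needle, $r_2N$ at $(1,4)$\\
$pE,r_1N,r_3S,hp,r_4p$ & $r_2$ & 6, 7 & \\
$pE,r_1N,r_3S,hp,r_4p,r_2w$ & $w$ & 7, 8 & move 8: needle, $r_3S$ at $(-1,-10)$\\
$pE,r_1N,wS,hp,r_4p,r_2w$ & $r_3$ & 8, 9 & move 9: needle, $pE$ at $(49,-4)$\\
$r_3E,r_1N,wS,hp,r_4p,r_2w$ & $p$ & 9, 10 & move 10: needle, $r_1N$ at $(8,-2)$\\
$r_3E,pN,wS,hp,r_4p,r_2w$ & $r_1$ & 10 & \\
$r_3E,hN,wS,r_4p,r_2w$ & $r_1$ & 10 & $hN$, $r_2w$ at $(0,\frac32)$\\
$r_3E,r_2N,wS,hw,r_4p$ & $r_1$ & 10 & \\
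$r_3E,r_2N,hS,r_4p$ & $r_1$ & 10 & $hS$, $r_3E$ at $(0,-9)$\\
$r_3S,r_2N,hE,r_4p$ & $r_1$ & 10 & $hE$, needle at $(17,0)$\\
$r_1E,r_2N,r_3S,r_4p$ & $h$ & 10 & \\
\hline
\end{tabular}
\end{center}

\noindent Only two of these segments contain $p$ or $w$ in their interior. The
needle from $r_4$ in move~4 passes through $p$, and the needle from $r_2$ in
move~7 passes through $w$.

\paragraph{Near $p$.}
Use coordinates $(X,Y)$ centered at $p$, with unit $\delta$. The $g_i$ lie on
the line $Y=X/2$ and the $f_i$ on the line $Y=X/2-4$. The short spokes join
these lines in order, so they are disjoint and lie in the strip between them.
The other segments that come near $p$ are as follows.
\begin{enumerate}
\item The spoke $hg_j$ becomes a ray in direction $(-1,2)$. The spoke $r_4g_j$
or $r_4g_{j+1}$ becomes a ray in direction $(1,1)$. These rays start on the
upper line and leave the strip at once. When $hg_j$ and $r_4g_{j+1}$ are both
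present, they lie in $X\le4j$ and $X\ge4j+4$ respectively.
\item The needle from $f_j$ in moves 4, 5, 9 and 10, and the spoke $f_jE$,
become rays in directions $(-1,-1)$, $(10,1)$, $(3,1)$ or $(1,0)$. Each starts
on the lower line and leaves the strip at once, so it meets nothing.
\item The needle from $r_4$ in move~4 becomes the line $Y-X=-2j-\frac52$. The
value of $Y-X$ is $-2i$ at $g_i$ and $-2i-3$ at $f_i$. So this line crosses
$f_jg_{j+1}$. It misses the spokes $f_ig_i$ with $i<j$ and the ray $hg_j$, on
which $Y-X\ge-2j-1$. It misses the spokes $f_ig_{i+1}$ with $i>j$, on which
$Y-X\le-2j-4$.
\item The spoke $f_jN$ is the upward ray on $X=4j-2$. It crosses $hg_j$ at
$(4j-2,2j+4)$. Every other spoke near $p$ at that time lies in $X\le4j-4$ or
in $X\ge4j+2$.
\end{enumerate}

\paragraph{Near $w$.}
Now center the coordinates at $w$. The $u_i$ lie on $X=0$ and the $v_i$ on
$X=-8$, both in descending order. The short spokes join these lines in order,
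so they are disjoint. The other segments that come near $w$ are as follows.
\begin{enumerate}
\item In move~7 the needle has slope $\frac12$ and passes through $(0,-2i)$.
Here $i=0$ when its origin is $r_2$, and otherwise its origin is $u_i$. It
reaches $X=-8$ one unit below the position $(-8,-2i-3)$ of $v_i$. The short
spokes present are $u_lv_l$ for $1\le l<i$ and $u_{l+1}v_l$ for $l\ge i$. So
the needle crosses exactly $u_{i+1}v_i$ if $i\le m$, and nothing if $i=m+1$.
\item The spoke $r_2v_0$ becomes the ray from $(-8,-3)$ through $(0,1)$. It
lies above the short spokes and above the needles from the $u_i$.
\item The needle from $u_{m+1}$ in move~8, and the spoke $u_{m+1}S$, lie in
$X\ge0$, $Y\le-2m-2$. They miss the short spokes and $r_2v_0$.
\item The spoke $hv_i$ becomes the ray from $v_i$ in direction $(1,0)$. It
reaches $X=0$ one unit below $u_{i+1}$. The other spokes near $w$ at that time
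are $u_lv_{l-1}$ for $l\le i$, $u_lv_l$ for $i<l\le m$, and $u_{m+1}S$. So it
crosses exactly $u_{i+1}v_{i+1}$ if $i<m$, and exactly $u_{m+1}S$ if $i=m$.
\end{enumerate}
Thus, in each configuration, the only pair that meets is the next pair listed
for its move in Section~\ref{sec:reverse}, and that pair crosses properly. The
last configuration of each move is slack.

\paragraph{Validity.}
In move~4, the point $f_j$ has a smaller value of $Y-X$ than the needle from
$r_4$, so it lies to the left of that needle. In move~7 each flip lowers the
line of the needle, which moves it to its left. For the other moves with
flips, take the determinant of the direction with the vector from an earlier
free point to the last one. Its limit is $2$, $4$, $2$, $1$ and $47$ in moves
2, 5, 6, 8 and 9. In move~10 it is $14$ for $f_j$ and $17$ for $r_1$. All are
positive, so every move is valid.

The determinants of consecutive directions, ending with move~10 followed by
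move~1, tend to
\[
1,\ 3,\ 1,\ 9,\ 11,\ 3,\ 11,\ 51,\ 7,\ 5.
\]
So every turn lies in $(0,\pi)$. No move uses the direction of an anchor.
Hence the moves form a run. \hfill$\Box$

\end{document}
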